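\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\RCMP}{\mathrm{RCMP}}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Randomized Learning-Augmented Mechanism Design:\\ Tight Trade-offs for Facility Location}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study strategyproof facility location with the utilitarian social cost, when the mechanism receives a prediction of the optimal location. Agrawal et al.\ found the optimal trade-off between consistency and robustness for deterministic anonymous mechanisms in the plane, where robustness $\beta$ permits consistency $1+\Theta(\beta^{-2})$. Barak recently showed that a random rotation improves this trade-off when the confidence in the prediction is low.

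We determine the asymptotically optimal trade-off among all universally strategyproof randomized mechanisms, without assuming anonymity. In the plane, the best consistency at robustness $\beta$ is $1+\bigl(\frac{9}{128\pi}+o(1)\bigr)\beta^{-3}$. In $\R^d$ it is $1+\Theta(\min\{\sqrt d\,\beta^{-3},\beta^{-5/2}\})$ for all $d\ge2$ and $\beta\ge2$, with absolute constants. We also give explicit planar guarantees that strictly improve the known ones at every positive confidence value, and we show that the ratio $4/\pi$ can be beaten without any prediction. Finally, perfect consistency forces robustness linear in the number of agents, even if strategyproofness is required only in expectation.
\end{abstract}

\section{Introduction}

A mechanism that is given a prediction has to decide how far to trust it. The learning-augmented framework measures this decision by two numbers. The \emph{consistency} is the approximation ratio when the prediction is correct, and the \emph{robustness} is the ratio when the prediction is arbitrary. The aim is to find out how much of one must be paid for the other.

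Agrawal, Balkanski, Gkatzelis, Ou, and Tan~\cite{ABGOT} brought this framework to mechanism design, with facility location as their test case. Here $n$ agents report points in the plane, and the mechanism places one facility so as to minimize their average distance to it. Their Coordinatewise Median with Predictions (CMP) mechanism has a confidence value $c\in[0,1)$. Writing $s=(1-c)/(1+c)$, it is $\sqrt{1+s^2}$-consistent and $\sqrt{1+s^2}/s$-robust. They proved that no deterministic, anonymous, and strategyproof mechanism does better. At robustness $\beta$, the best consistency in that class is therefore $1+(\frac12+o(1))\beta^{-2}$.

Barak~\cite{Barak} showed that randomization helps. If the axes are rotated at random, the factor $\sqrt{1+s^2}$ in both guarantees can be replaced by $\min\{\sqrt{1+s^2},4/\pi\}$. For $c\ge0.12$ these are still the deterministic values. This leaves the following question.

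\begin{center}
\textit{What is the best trade-off between consistency and robustness that randomization allows?}
\end{center}

\subsection{Our results}

Like Barak, we mainly consider \emph{universally strategyproof} mechanisms, which are strategyproof for every outcome of their coin tosses. Let $1+\delta_d(\beta)$ be the best consistency of such a mechanism in $\R^d$, subject to robustness $\beta$.

\medskip
\textbf{Every confidence value.} As a warm-up, we show that the factor above can be replaced by an explicit $\rho(s)$ that is strictly smaller than both $\sqrt{1+s^2}$ and $4/\pi$ for every $c\in(0,1)$ (Theorem~\ref{thm:fixed}). At $c=1/2$, for example, the pair of guarantees improves from about $(1.054,3.162)$ to about $(1.030,3.089)$. For $c=0$, we show that mixing in a random dictator gives a ratio strictly below $4/\pi$ (Theorem~\ref{thm:zero}). This answers a question of~\cite{Barak}, although our improvement there is not explicit.

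\medskip
\textbf{The optimal trade-off in the plane.} Our main result (Theorems~\ref{thm:upper} and~\ref{thm:lower}) is that
\[
\delta_2(\beta)=\Bigl(\frac{9}{128\pi}+o(1)\Bigr)\frac1{\beta^{3}}\qquad\text{as }\beta\to\infty .
\]
Randomization thus changes the exponent from $2$ to $3$. The mechanism that attains this bound draws both its axes and its confidence value at random. The lower bound covers all universally strategyproof mechanisms, anonymous or not, and does not rely on a characterization of them. Instead we prove an exact formula for the second moment of the outcome, averaged over rotations of the instance, which every unanimous strategyproof mechanism obeys.

\medskip
\textbf{Higher dimensions.} The same mechanism is optimal up to absolute constants in every dimension (Theorem~\ref{thm:dim}):
\[
\delta_d(\beta)=\Theta\bigl(\min\{\sqrt d\,\beta^{-3},\ \beta^{-5/2}\}\bigr)\qquad\text{for all }d\ge2,\ \beta\ge2 .
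\]
For large $\beta$, randomized mechanisms in any dimension therefore outperform the best deterministic anonymous mechanism in the plane.

\medskip
\textbf{Strategyproofness in expectation.} For this larger class we prove only an endpoint result. With an odd number $n\ge3$ of agents, $1$-consistency forces robustness at least $n-1$, which is tight up to an additive $2$ (Theorem~\ref{thm:tie}). We do not determine the rest of the trade-off for this class, nor the exact value of $\delta_d(\beta)$ at a given $\beta$.

\subsection{Related work}

\noindent\textbf{Learning-augmented mechanisms.} Consistency and robustness were introduced by Lykouris and Vassilvitskii~\cite{LV}, and were first studied for mechanisms in~\cite{ABGOT,XL}. Gravin and Jia~\cite{GJ} analyzed CMP in arbitrary dimension. Later work on facility location considers randomization for the egalitarian cost~\cite{BGS}, other error measures and predictions~\cite{CSV,BGT}, and mechanisms that are not strategyproof~\cite{CGI}. The closest work to ours is~\cite{Barak}, which introduced the rotated CMP mechanism and analyzed it by averaging the $\ell_1$ norm over rotations. Our Lemma~\ref{lem:norm} extends that argument. Song~\cite{Song} used half-plane indicators in a similar way for $L_p$ social costs without predictions.

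\medskip
\noindent\textbf{Strategic facility location.} Approximation for this problem goes back to Procaccia and Tennenholtz~\cite{PT}. The coordinatewise median has ratio $\sqrt2$ in the plane~\cite{Meir,GH} and ratio below $1.55$ in every dimension~\cite{GJ}. Jia~\cite{Jia} proved that it is optimal among deterministic mechanisms for large populations. We use a continuity theorem due to Peters, van der Stel, and Storcken~\cite{PSS} in the plane and to Jia~\cite{Jia} in general. Jia's proof also differentiates the incentive constraints of two agents, as we do in Lemma~\ref{lem:pde}. Choosing an order statistic at random is familiar on the line~\cite{ALSW}. For the egalitarian cost, lower bounds for randomized mechanisms appear in~\cite{GKSS,HI}.

\section{Preliminaries}\label{sec:prelim}

There are $n$ agents with preferred locations $p_1,\dots,p_n\in\R^d$, where $d\ge2$. We write $\E_p$ and $\Pr_p$ for averages over the location $p$ of a uniformly random agent. The social cost of a facility at $f$ is $C(f)=\E_p|p-f|$, where $|\cdot|$ is the Euclidean norm, and $\OPT=\min_fC(f)$. A mechanism is defined for every $n$ and receives the reports and a prediction $\hat o$. It is \emph{$\alpha$-consistent} if $\E\,C(f)\le\alpha\,\OPT$ whenever $\hat o$ is optimal, and \emph{$\beta$-robust} if $\E\,C(f)\le\beta\,\OPT$ for every $\hat o$.

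A deterministic mechanism is \emph{strategyproof} if no agent can bring the facility closer by misreporting. It is \emph{unanimous} if it returns $x$ when everyone reports $x$. A randomized mechanism is \emph{universally strategyproof} if, for each $n$ and $\hat o$, it is a distribution over deterministic strategyproof mechanisms, which we call its \emph{realizations}. It is \emph{strategyproof in expectation} if no agent can lower her expected distance. All mechanisms are assumed measurable. Under each notion, a group of agents with the same location cannot gain by a common misreport, as one sees by changing their reports one at a time. We let $\delta_d(\beta)$ be the infimum of $\alpha-1$ over all universally strategyproof, $\alpha$-consistent, $\beta$-robust mechanisms. The constants in $O(\cdot)$, $\Omega(\cdot)$, and $\Theta(\cdot)$ are absolute.

For a threshold $\tau\in(0,\frac12)$, the \emph{Rotated CMP} mechanism $\RCMP(\tau)$ draws a uniformly random orthonormal frame. Let $k=\lfloor\tau n\rfloor$. In each coordinate of the frame, it returns the median of the prediction, the $(k+1)$-th smallest report, and the $(k+1)$-th largest report. This is the coordinatewise median of the reports and $n-1-2k$ copies of $\hat o$, so it is universally strategyproof. Up to rounding, it is the mechanism of~\cite{Barak} with $c=1-2\tau$. Its outcome $f$ has two properties in each coordinate $j$:
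\begin{itemize}
\item[(F1)] if $f_j\ne\hat o_j$, at least $n-k$ agents lie weakly beyond $f_j$ as seen from $\hat o_j$;
\item[(F2)] at least $k+1$ agents lie weakly on each side of $f_j$.
\end{itemize}
Suppose that $\hat o=0$. For a unit vector $u$, let $M(u,z)=\Pr_p[\ip pu<z]$. Let $z_\tau(u)$ be the largest $z>0$ with $M(u,z)\le\tau$, or $0$ if there is none. Then $f=\sum_uz_\tau(u)\,u$, where $u$ ranges over the $2d$ signed axes of the frame.

Suppose in addition that the origin is optimal. Put $e_p=p/|p|$ for $p\ne0$. By first-order optimality, we can choose $e_0$ with $|e_0|\le1$ so that $\E_pe_p=0$. If $M(u,z)\le\tau$ for some $z>0$, then $\ip{e_p}u$ is negative for at most a $\tau$ fraction of the agents. Hence
\begin{equation}\label{eq:force}
\E_p|\ip{e_p}u|=2\,\E_p\ip{e_p}u_-\le2\tau .
\end{equation}

\section{Minimizing the utilitarian social cost in the plane}

We first analyze $\RCMP(\tau)$ for a fixed threshold. In Section~\ref{sec:rt} we randomize the threshold as well, and in Section~\ref{sec:opt} we show that the resulting mechanism is asymptotically optimal. The main technical lemma is proved in Section~\ref{sec:proof}.

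\subsection{Warm-up: a fixed confidence value}

\begin{theorem}\label{thm:fixed}
Let $\tau\in(0,\frac12)$ and $s=\tau/(1-\tau)$. In the plane, $\RCMP(\tau)$ is $\rho(s)$-consistent and $\rho(s)/s$-robust, where
\[
\rho(s)=\begin{cases}1+\frac8\pi(s-\arctan s)&\text{if }s\le\sqrt2-1,\\[2pt]
\frac{2\sqrt2}\pi\bigl(1+(\sqrt2-1)s\bigr)&\text{if }s\ge\sqrt2-1.\end{cases}
\]
Moreover, $\rho(s)<\min\{\sqrt{1+s^2},4/\pi\}$.
\end{theorem}

Both guarantees come from one inequality in a fixed frame. For $\sigma>0$, let
\[
\phi_\sigma(x)=\max\{|x|,\ \sigma|x|,\ |x_1|+\sigma|x_2|,\ \sigma|x_1|+|x_2|\}.
\]

\begin{lemma}\label{lem:norm}
Let $f,o\in\R^2$. Suppose that in each coordinate $j$ with $f_j\ne o_j$, at least a $1/(1+\sigma)$ fraction of the agents lie weakly beyond $f_j$ as seen from $o_j$. Then $C(f)\le\E_p\phi_\sigma(p-o)$.
\end{lemma}

\begin{proof}
We may assume that $o=0$ and $f_1,f_2\ge0$. Say that $p$ \emph{supports} $j$ if $p_j\ge f_j>0$. Let $\Lambda(y)=y_1+y_2$ if $\sigma\le1$, and $\Lambda(y)=|y|$ otherwise. We bound $\Gamma=\phi_\sigma(p)-|p-f|$ in three ways.
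\begin{itemize}
\item We always have $\Gamma\ge-|f|\ge-\Lambda(f)$.
\item If $p$ supports $1$, the convex function $t\mapsto|p-(t,0)|+\sigma t$ is at most $\phi_\sigma(p)$ at both ends of $[0,p_1]$. Hence $\Gamma\ge\sigma f_1-f_2$. The case of coordinate $2$ is symmetric.
\item If $p$ supports both, the convex function $y\mapsto|p-y|+\sigma\Lambda(y)$ is at most $\phi_\sigma(p)$ at the corners of $[0,p_1]\times[0,p_2]$. Hence $\Gamma\ge\sigma\Lambda(f)$.
\end{itemize}
The numbers $\Lambda(f)+\sigma f_1-f_2$ and $\Lambda(f)+\sigma f_2-f_1$ are nonnegative, and their sum is at least $(1+\sigma)\Lambda(f)$. Choose $\mu_1,\mu_2\ge0$, bounded by these numbers respectively, with $\mu_1+\mu_2=(1+\sigma)\Lambda(f)$. Note that $\mu_j=0$ if $f_j=0$. In every case $\Gamma\ge-\Lambda(f)+\sum_j\mu_j\one[p\text{ supports }j]$, and averaging gives $\E_p\Gamma\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
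Let $o$ be optimal. By (F1), the lemma applies with $\sigma=s$ when $\hat o=o$. By (F2), it always applies with $\sigma=1/s$, and $\phi_{1/s}=\phi_s/s$. The average of $\phi_s(x)$ over frames is $|x|$ times $\frac4\pi\int_0^{\pi/4}\max\{1,\cos\theta+s\sin\theta\}\,d\theta$. The second term in the maximum is the larger one when $\theta\le2\arctan s$, and integrating gives $\rho(s)$. The integrand is at most $\sqrt{1+s^2}$ and at most $\cos\theta+\sin\theta$, strictly so almost everywhere. This proves the last claim.
\end{proof}

As $s\to1$, both guarantees approach Barak's ratio $4/\pi$. That endpoint can also be improved, as we prove in Appendix~\ref{app}.

\begin{theorem}\label{thm:zero}
There is a universally strategyproof mechanism in the plane that uses no prediction and has approximation ratio strictly below $4/\pi$.
\end{theorem}

\subsection{The random threshold mechanism}\label{sec:rt}

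For $T\in(0,\frac12)$, the \emph{Random Threshold} mechanism $\RT(T)$ draws $\tau$ uniformly from $(0,T)$ and runs $\RCMP(\tau)$. It is anonymous and universally strategyproof. The smaller thresholds improve its consistency, and the next lemma shows that they cost little in robustness.

\begin{lemma}\label{lem:robust}
In every dimension, $\RT(T)$ is $(1+1/T)$-robust.
\end{lemma}

\begin{proof}
Translate so that an optimal location is at the origin, and fix the frame. Let $Q_k$ be the vector whose $j$-th coordinate is the $k$-th largest absolute value among the agents' $j$-th coordinates. By (F2), $|f|\le|Q_{\lfloor\tau n\rfloor+1}|$, so $\E_\tau|f|\le\frac1{Tn}\sum_{k=1}^n|Q_k|$. The sequence $(|Q_k|^2)_k$ majorizes $(|p_i|^2)_i$. Since the square root is concave, $\sum_k|Q_k|\le\sum_i|p_i|=n\,\OPT$. The claim follows from $C(f)\le\OPT+|f|$.
\end{proof}

\begin{theorem}\label{thm:upper}
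In the plane, $\RT(T)$ is $\bigl(1+\frac9{128\pi}T^3+O(T^{7/2})\bigr)$-consistent. Hence $\delta_2(\beta)\le\frac9{128\pi}\beta^{-3}+O(\beta^{-7/2})$.
\end{theorem}

\begin{proof}
The second claim follows from the first and Lemma~\ref{lem:robust}, with $T=1/(\beta-1)$. For the first, we may assume that $T$ is small, that $\hat o=0$ is optimal, and that $\OPT=1$. Put $\eps=\sqrt T$. Call $(u,z)$ \emph{feasible} if $z>0$ and $M(u,z)\le T$, and call $u$ \emph{active} if some $(u,z)$ is feasible. We may assume that an active direction exists, since otherwise $f=0$.

\medskip\noindent\textbf{Only one axis moves.} Two active directions cannot be opposite. Let $\eta$ be the angle between them and $\bar u$ their bisector. At least a $1-2T$ fraction of the agents have positive projection on both, and these agents satisfy $\ip{e_p}{\bar u}\ge\sin(\eta/2)$. As $\E_pe_p=0$, we get $(1-2T)\sin(\eta/2)\le2T$, so $\eta=O(T)$. Each frame therefore has at most one active signed axis. Since $\Pr_\tau[z_\tau(u)\ge z]=(1-M(u,z)/T)_+$,
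\begin{equation}\label{eq:excess}
\E\,C(f)-1=\frac2\pi\iint_{\text{feasible}}\Bigl(1-\frac{M(u,z)}T\Bigr)D(u,z)\,du\,dz,\qquad
D(u,z)=\E_p\frac{z-\ip pu}{|p-zu|}.
\end{equation}
Here $du$ is arc length, and $D$ is the derivative of $C(zu)$ in $z$.

\medskip\noindent\textbf{The bulk of the agents.} Choose a feasible pair $(u_0,h)$ with $h$ maximal. By~\eqref{eq:force}, $\E_p|\ip{e_p}{u_0}|\le2T$. All but a $T$ fraction of the agents satisfy $\ip{e_p}{u_0}\ge h/|p|$, and at least half satisfy $|p|\le2$. Hence $h=O(T)$. By Markov's inequality, the set
\[
\mathcal B=\{p:\ |p|>h/\eps,\ |\ip{e_p}{u_0}|\le2\eps\}
\]
contains a $1-O(\eps)$ fraction of the agents. In particular, $|\E_p\one_{\mathcal B}e_p|=O(\eps)$. Define
\[
\ell_p(u,z)=\ip{e_p}u-z/|p|,\qquad G(z)=\E_p\one_{\mathcal B}\,\ell_p(u_0,z).
\]
The function $G$ is affine with slope $-\lambda$, where $\lambda=\E_p[\one_{\mathcal B}/|p|]\ge1-O(\eps)$ by Cauchy--Schwarz.

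Let $(u,z)$ be feasible. Since $|u-u_0|=O(T)$, we have $\E_p\one_{\mathcal B}\ell_p(u,z)=G(z)+O(\eps T)$. On $\mathcal B$ we have $\ell_p=O(\eps)$, and $\ell_p<0$ for at most a $T$ fraction of the agents. Hence
\begin{equation}\label{eq:abs}
\E_p\one_{\mathcal B}|\ell_p(u,z)|=G(z)+O(\eps T).
\end{equation}
Together with $G(z)\le2T$, this gives $|G(z)|=O(T)$. On $\mathcal B$ we also have $|p-zu|=(1+O(\eps))|p|$. The contribution of $\mathcal B$ to $D(u,z)$ is therefore $-G(z)+O(\eps T)$.

If $(u,z)$ and $(u',z)$ are both feasible, then every $p\in\mathcal B$ satisfies
\[
|\ell_p(u,z)|+|\ell_p(u',z)|\ge|\ip{e_p}{u-u'}|\ge(1-O(\eps))|u-u'|,
\]
because $e_p$ and $u-u'$ are both within angle $O(\eps)$ of the line $u_0^\perp$. By~\eqref{eq:abs}, the directions that are feasible at level $z$ have total length at most $2G(z)_++O(\eps T)$.

\medskip\noindent\textbf{The other agents.} Let $N_u(z)=\Pr_p[p\notin\mathcal B,\ \ip pu<z]$ and $N(z)=\min\{T,N_{u_0}(z)\}$. For feasible $(u,z)$ we have $N_u\le M\le T$ and $D\le N_u-G+O(\eps T)$. Moreover,
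\[
N(z-\sigma)\le N_u(z)\le N(z+\sigma)\qquad\text{for some }\sigma=O(\eps h).
\]
Indeed, if $|p|\le h/\eps$, then $|\ip p{u-u_0}|=O(\eps h)$. Every other $p\notin\mathcal B$ has projections on $u$ and $u_0$ of the same sign and of absolute value above $3h/2$. The integrand of~\eqref{eq:excess} is thus at most
\[
(1-N(z)/T)\,(N(z)-G(z))_++O\bigl(\eps T+N(z+\sigma)-N(z-\sigma)\bigr).
\]
The integral of $N(z+\sigma)-N(z-\sigma)$ is at most $2\sigma T$. Using $h=O(T)$ and the bound on the feasible directions, we obtain
\begin{equation}\label{eq:onedim}
\E\,C(f)-1\le\frac2\pi\int_0^h2G_+\,(1-N/T)\,(N-G)_+\,dz+O(\eps T^3).
\end{equation}

\medskip\noindent\textbf{A one-dimensional bound.} Substitute $g=G(z)/T$. Then $y=N(z)/T\in[0,1]$ is a nonincreasing function of $g$. The integral in~\eqref{eq:onedim} is at most $(T^3/\lambda)I$, where $I=\int_0^t2g(1-y)(y-g)\,dg$ and $t\le1$ is the supremum of the $g\ge0$ with $y(g)>g$. If there is no such $g>0$, the integral vanishes.

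Let $g$ have density $2g/t^2$ on $(0,t)$, so that its mean is $2t/3$, and let $\bar y$ be the mean of $y$. By concavity, $(1-y)y$ has mean at most $(1-\bar y)\bar y$. Since $1-y$ is nondecreasing in $g$, the mean of $(1-y)g$ is at least $(1-\bar y)\,2t/3$. Therefore
\[
I\le t^2(1-\bar y)\Bigl(\bar y-\frac{2t}3\Bigr)\le\frac{t^2}4\Bigl(1-\frac{2t}3\Bigr)^2\le\frac9{256},
\]
and the theorem follows from~\eqref{eq:onedim}.
\end{proof}

\subsection{Optimality of the mechanism}\label{sec:opt}

We set up the lower bound in $\R^d$, since Section~\ref{sec:dim} uses it again. Let $\beta$ be large, and consider a universally strategyproof mechanism that is $(1+\delta)$-consistent and $\beta$-robust. Fix $\hat o=0$ and $n=8\lceil\beta\rceil$. Six agents always report the origin. Their fraction is $\zeta=6/n$, and we put $s=\zeta/(1-\zeta)=\frac3{4\beta}(1+O(1/\beta))$. The others form two groups $A$ and $B$ of equal size. For a realization, let $F(a,b)$ be the outcome when $A$ reports $a$ and $B$ reports $b$.

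By robustness, almost every realization is unanimous at all rational points. It is then unanimous everywhere, since the agents can jointly report a nearby rational point. We use the following theorem (\cite{PSS} for $d=2$, and~\cite{Jia} for all $d$): \emph{a deterministic strategyproof mechanism in $\R^d$ is continuous if and only if its range is convex.} In particular, $F$ is continuous.

Each of the maps $F(\cdot,b)$, $F(a,\cdot)$, and $x\mapsto F(x,x)$ sends a point to a nearest point of the map's range, so these ranges are closed. If $y$ is nearest to $x$, then it is the unique nearest point to every point of the segment $(x,y]$, and continuity forces $x$ to be sent to $y$. Nearest points are thus unique, so the ranges are convex by the Bunt--Motzkin theorem. The three maps are therefore projections onto closed convex sets, and they are $1$-Lipschitz. The same holds for $F_r(a,b)=F(ra,rb)/r$, and $|F_r(a,b)|\le|a|+|b|$.

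As $r\to0$, the maps $F_r(\cdot,0)$, $F_r(0,\cdot)$, and $x\mapsto F_r(x,x)$ converge to the projections $\Pi_A$, $\Pi_B$, and $\Pi$ onto the closed cones generated by their ranges. For a uniformly random unit vector $u$, let
\[
\kappa_A=\E_u|\Pi_Au|^2,\qquad\kappa_B=\E_u|\Pi_Bu|^2,\qquad\kappa=\E_u|\Pi u|^2.
\]
For $a,b\in\R^d$, integrate over the unit circle of a plane containing both vectors, and set
\[
q_0(a,b)=\frac2\pi\int\bigl(\min\{\ip au,\ip bu\}\bigr)_+^2\,du .
\]
This is the mean squared norm of the coordinatewise median of $0,a,b$ in a random frame of that plane. If $a$ and $b$ are unit vectors at angle $\pi-2\theta$, with $\theta\le\pi/4$, then
\begin{equation}\label{eq:q0}
q_0(a,b)=\frac4\pi\int_0^\theta\sin^2t\,dt=\frac4{3\pi}\theta^3\,(1+O(\theta^2)).
\end{equation}
Our main technical lemma says that these three numbers determine the averaged second moment of the outcome.

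\begin{lemma}\label{lem:moment}
Let $R$ be a uniformly random orthogonal matrix. For every unanimous strategyproof realization and all $a,b\in\R^d$,
\[
\lim_{r\to0}\E_R|F_r(Ra,Rb)|^2=\kappa_A|a|^2+\kappa_B|b|^2+(\kappa-\kappa_A-\kappa_B)\,q_0(a,b).
\]
\end{lemma}

Call a realization \emph{cautious} if $F(\cdot,0)$ and $F(0,\cdot)$ vanish identically, that is, if $\kappa_A=\kappa_B=0$. Each group can then obtain the origin by reporting it, so
\begin{equation}\label{eq:cautious}
|F(a,b)|^2\le2\ip{F(a,b)}a,\qquad|F(a,b)|^2\le2\ip{F(a,b)}b,
\end{equation}
and likewise for $F_r$.

\begin{lemma}\label{lem:budget}
Over the choice of the realization, $\E\kappa\ge\frac14-O(1/\beta)$ and $\E(\kappa_A+\kappa_B)\le\delta/\zeta$. The realization is cautious with probability $1-O(\sqrt d\,\delta/\zeta)$.
\end{lemma}

\begin{proof}
If both groups are at $x$, then $\OPT=\zeta|x|$, so robustness gives $\E|F(x,x)-x|\le\beta s|x|$. Take $x=ru$ and let $r\to0$. Since $1-\kappa=\E_u|u-\Pi u|^2\le\E_u|u-\Pi u|$, we get $\E\kappa\ge1-\beta s$.

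If $A$ is at $a$ and $B$ is at the origin, then the origin is optimal, $\OPT\le|a|/2$, and $C(f)-\OPT\ge\zeta|f|$ for every $f$. Consistency gives $\E\,\E_u|\Pi_Au|\le\delta/(2\zeta)$, which also bounds $\E\kappa_A$. If the cone of $\Pi_A$ contains a unit vector $e$, then $\E_u|\Pi_Au|\ge\E_u\ip ue_+=\Omega(1/\sqrt d)$. The same argument applies to $B$.
\end{proof}

\begin{theorem}\label{thm:lower}
We have $\delta_2(\beta)\ge\frac9{128\pi}\beta^{-3}-O(\beta^{-4})$.
\end{theorem}

\begin{proof}
We may assume that $\delta\le\beta^{-3}$. Let $a$ and $b$ be unit vectors with $|a+b|=2s$, and place the two groups there. Since $\frac{1-\zeta}2|a+b|=\zeta$, the origin is optimal and $\OPT=1-\zeta$. Let $f$ satisfy the inequalities~\eqref{eq:cautious}. Put $V_a=\ip fa-|f|^2/2\ge0$, and define $V_b\ge0$ similarly. Then
\[
V_a+V_b\le2s|f|-|f|^2\le s^2,\qquad|f-a|=\sqrt{1-2V_a}\ge1-V_a-2V_a^2,
\]
and likewise for $b$. Consequently,
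\[
\frac{C(f)}{\OPT}-1=s|f|+\frac{|f-a|+|f-b|}2-1\ge s|f|-\frac{V_a+V_b}2-s^4\ge\frac{|f|^2}2-s^4.
\]
Now apply consistency to the instance $(rRa,rRb)$, average over $R$, and let $r\to0$. A realization that is not cautious has ratio at least $1$. For the others we use the last display and Lemma~\ref{lem:moment}. This gives
\[
\delta\ge\tfrac12\,q_0(a,b)\,\E[\kappa\,\one_{\text{cautious}}]-s^4 .
\]
By~\eqref{eq:q0} and Lemma~\ref{lem:budget}, the right side is at least $\frac12\cdot\frac4{3\pi}\bigl(\frac3{4\beta}\bigr)^3\cdot\frac14-O(\beta^{-4})$, as claimed.
\end{proof}

For mechanisms that are only strategyproof in expectation, we have the following bound. Its proof is in Appendix~\ref{app}.

\begin{theorem}\label{thm:tie}
Let $d\ge2$ and let $n\ge3$ be odd. A $1$-consistent mechanism for $n$ agents that is strategyproof in expectation has robustness at least $n-1$. Robustness $n+1$ is attainable.
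\end{theorem}

\subsection{Approximation as a function of the prediction error}

Let $o$ be optimal, and let $\eta=|\hat o-o|/\OPT$ be the prediction error of~\cite{ABGOT}. Their error analysis carries over. Each realization of $\RCMP$ or $\RT$ projects $\hat o$ onto a box that does not depend on $\hat o$. Replacing $o$ by $\hat o$ therefore moves the facility by at most $\eta\,\OPT$. So each pair of guarantees $(\alpha,\beta)$ that we prove for these mechanisms gives a $\min\{\alpha+\eta,\beta\}$-approximation.

\subsection{Proof of Lemma~\ref{lem:moment}}\label{sec:proof}

We turn the incentive constraints into linear differential equations. These determine the second moment first when $a$, $b$, and the origin are collinear, and then everywhere.

Consider continuous maps $m:\R^k\times\R^k\to\R^k$ and $q:\R^k\times\R^k\to\R$. Call $(m,q)$ a \emph{truthful pair} if, for all $a$ and $b$, the expression $\ip{m(a',b)}a-q(a',b)/2$ is maximized at $a'=a$, and $\ip{m(a,b')}b-q(a,b')/2$ is maximized at $b'=b$. An agent who minimizes her distance also minimizes its square, so $(F,|F|^2)$ is a truthful pair. The property is preserved by rotations and by averaging. It is also preserved by restricting $a$ and $b$ to a subspace and projecting $m$ onto that subspace.

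\begin{lemma}\label{lem:pde}
For a truthful pair, the distribution $H_{ijl}=\partial_{a_i}\partial_{b_j}m_l$ is symmetric in its three indices, and
\[
\partial_{a_i}\partial_{b_j}q=2\sum_la_lH_{ijl}=2\sum_lb_lH_{ijl}.
\]
\end{lemma}

\begin{proof}
The function $\ip ma-q/2$ is convex in $a$, with gradient $m$. Hence $\partial_{a_i}m_l=\partial_{a_l}m_i$ and $\partial_{a_i}q=2\sum_la_l\partial_{a_i}m_l$. The same holds for $b$. Differentiating each identity in the other variable proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
By the Arzel\`a--Ascoli theorem, it suffices to prove the formula for every locally uniform limit $F_0$ of $F_r$ along a sequence $r\to0$. Fix a plane through the origin. For $a,b$ in that plane, let
\[
w(a,b)=\E_R|F_0(Ra,Rb)|^2-\kappa_A|a|^2-\kappa_B|b|^2-(\kappa-\kappa_A-\kappa_B)q_0(a,b).
\]
Each of the four functions that are combined here is the second component of a truthful pair. Moreover, $w$ depends only on the Gram matrix of $(a,b)$, and $w(a,0)=w(0,b)=w(a,a)=0$. We show that $w=0$.

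\medskip\noindent\textbf{Collinear pairs.} Restrict to a line through the origin. Lemma~\ref{lem:pde} with $k=1$ gives $(a-b)H=0$, so $\partial_a\partial_bw=0$ off the diagonal. Hence $w(a,b)+w(a',b')=w(a,b')+w(a',b)$ whenever $\max\{a,a'\}\le\min\{b,b'\}$. Take $(a',b')=(0,0)$ if $a\le0\le b$, take $(0,a)$ if $0\le a\le b$, and take $(b,0)$ if $a\le b\le0$. In each case $w(a,b)=0$, and the case $a\ge b$ is symmetric.

Regard $X=(a,b)$ as a $2\times2$ matrix, and let $\Delta=\det X$. We have just shown that $w=0$ where $\Delta=0$. The nearest singular matrix to $X$ lies within distance $O(|\Delta|/|X|)$, and $w$ has Lipschitz constant $O(|X|)$ on the ball of radius $|X|$. Therefore $|w|=O(|\Delta|)$.

\medskip\noindent\textbf{General pairs.} Let $\mathcal L=\partial_{a_1}\partial_{b_2}-\partial_{a_2}\partial_{b_1}$. Lemma~\ref{lem:pde} with $k=2$ gives $\mathcal Lw=0$, which is John's ultrahyperbolic equation~\cite{John}. For a positive definite $2\times2$ matrix $S$, let
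\[
g=\exp\bigl(-\tfrac12(S_{11}|a|^2+2S_{12}\ip ab+S_{22}|b|^2)\bigr).
\]
Let $\chi$ be a smooth function that equals the sign function outside $[-1,1]$, and let $\chi_\eps(t)=\chi(t/\eps)$. A direct computation gives
\[
\mathcal L\bigl(\chi_\eps(\Delta)g\bigr)=(\det S)\,\chi_\eps(\Delta)\,\Delta\,g+\chi_\eps'(\Delta)\,(2g+X\cdot\nabla g)+\Delta\,\chi_\eps''(\Delta)\,g .
\]
The integral of $w$ against this function is zero. Since $|w|=O(|\Delta|)$, the functions $w\chi_\eps'(\Delta)$ and $w\Delta\chi_\eps''(\Delta)$ are uniformly bounded, and they vanish where $|\Delta|>\eps$. Letting $\eps\to0$, dominated convergence gives $\int w|\Delta|\,g\,dX=0$ for every $S$.

As a function of $S$, this integral is the Laplace transform of the image of the signed measure $w|\Delta|\,dX$ under the Gram map. That image is therefore zero. Since $w$ is a continuous function of the Gram matrix, $w=0$.
\end{proof}

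\section{Minimizing the utilitarian social cost in higher dimensions}\label{sec:dim}

In higher dimensions several axes can move at once, and the dependence on $d$ saturates when $d$ is of order $\beta$.

\begin{theorem}\label{thm:dim}
For all $d\ge2$ and $\beta\ge2$, we have $\delta_d(\beta)=\Theta(\min\{\sqrt d\,\beta^{-3},\beta^{-5/2}\})$.
\end{theorem}

It suffices to prove this for $\beta$ above an absolute constant. Indeed, $\delta_d$ is nonincreasing, and the coordinatewise median shows that $\delta_d(2)\le1$~\cite{GJ}.

\subsection{The guarantee of the mechanism}

The upper bound is attained by $\RT(1/(\beta-1))$, by Lemma~\ref{lem:robust} and the following lemma.

\begin{lemma}\label{lem:dimupper}
For $\tau\le\frac1{10}$, $\RCMP(\tau)$ is $\bigl(1+O(\min\{\sqrt d\,\tau^3,\tau^{5/2}\})\bigr)$-consistent in $\R^d$.
\end{lemma}

\begin{proof}
Assume that $\hat o=0$ is optimal and that $\OPT=1$. Choose $r_0$ with $\Pr_p[|p|<r_0]\le2\tau<\Pr_p[|p|\le r_0]$. If $r_0=0$, then $f=0$, so assume that $r_0>0$. Markov's inequality gives $r_0\le2$. Let $\lambda=\E_p[1/\max\{|p|,r_0\}]$, so that $\lambda\ge2\tau/r_0$ and $\lambda\ge1/3$. Every agent satisfies $|p-f|-|p|+\ip{e_p}f\le\min\{2|f|,|f|^2/(2|p|)\}$. Averaging gives
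\begin{equation}\label{eq:second}
C(f)-1\le4\tau|f|+\lambda|f|^2/2 .
\end{equation}
Define the seminorm $\omega(x)=\E_p|\ip{e_p}x|$. If $z=z_\tau(u)>0$, then
\[
z\,(\lambda-\tau/r_0)\le\E_p\bigl[\one[\ip pu\ge z]\,z/|p|\bigr]\le\E_p\ip{e_p}u_+=\omega(u)/2,
\]
so $z_\tau(u)\le\omega(u)/\lambda$.

Let $g$ be a standard Gaussian vector, and let $\mathcal A$ be the event that $z_\tau(g/|g|)>0$. We claim that
\begin{equation}\label{eq:claim}
\E[\omega(g)^j\one_{\mathcal A}]=O(\tau^{j+1})\qquad\text{for }j=1,2.
\end{equation}
If $\omega(g)\le t$, then at least a quarter of the agents have $p\ne0$ and $|\ip{e_p}g|\le2t$. For a fixed $p\ne0$ this has probability $O(t)$, so $\Pr[\omega(g)\le t]=O(t)$. The event $\omega(g)\le\tau$ thus contributes $O(\tau^{j+1})$.

Conditioned on the symmetric convex set $\{\omega\le t\}$, the vector $g$ is symmetric and log-concave, with covariance at most the identity~\cite{BL}. Hence the conditional mean $\mu_p$ of $|\ip{e_p}g|$ is at most $1$, and $\E_p\mu_p\le t$. By Borell's moment inequality for log-concave laws~\cite{Borell}, the conditional fifth moment is $O(\mu_p^5)=O(\mu_p)$. On $\mathcal A$, the equality in~\eqref{eq:force} and H\"older's inequality give $\omega(g)^5\le2^5\tau^4\,\E_p|\ip{e_p}g|^5$. It follows that $\E[\omega(g)^5\one_{\mathcal A}\one_{\omega(g)\le t}]=O(\tau^4t^2)$. The event $t/2<\omega(g)\le t$ therefore contributes $O(\tau^4t^{j-3})$. Summing over $t=2\tau,4\tau,\dots$ proves~\eqref{eq:claim}.

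Since $|g|$ is independent of $g/|g|$ and $\E|g|^j=\Theta(d^{j/2})$, we conclude that
\[
\E|f|^2=2d\,\E_uz_\tau(u)^2=O(\tau^3/\lambda^2),\qquad\E|f|\le2d\,\E_uz_\tau(u)=O(\sqrt d\,\tau^2/\lambda).
\]
Also $\E|f|\le(\E|f|^2)^{1/2}$. Substituting these bounds into~\eqref{eq:second} proves the lemma.
\end{proof}

\subsection{Optimality of the mechanism}

We return to the setting of Section~\ref{sec:opt}. The agents at the origin pay $|F|$, whereas Lemma~\ref{lem:moment} controls $|F|^2$. We therefore need to show that the second moment does not come from rare large displacements. Let $x$ and $v$ be independent standard Gaussian vectors in $\R^d$, and put
\[
\eps=\zeta/16,\qquad a=x,\qquad b=2\eps v-x .
\]

\begin{lemma}\label{lem:fourth}
For a cautious realization and every $r>0$, $\E_{x,v}|F_r(a,b)|^4=O(\eps^5d\,(1+\eps d))$.
\end{lemma}

\begin{proof}
Write $F$ for $F_r$, and let $J$ be its Jacobian in the second argument. As the Jacobian of a projection onto a convex set, $J$ is almost everywhere symmetric with eigenvalues in $[0,1]$. Lemma~\ref{lem:pde} with $k=d$ gives $\sum_l(a_l-b_l)\,\partial_{a_l}J=0$. So $J$ is invariant under the flow that moves $a$ toward $b$. In particular, almost surely $J(a,b)=J(\frac{a+b}2,b)=J(\eps v,b)$. Let $W$ be the trace of this matrix, and note that $\tr J^2\le W$.

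We use the Gaussian divergence identities~\cite[Section 1.3]{Nualart}. For a Lipschitz field $\Phi$ and a standard Gaussian $g$, the variable $\ip g{\Phi(g)}-\operatorname{div}\Phi(g)$ has mean zero and second moment $\E|\Phi|^2+\E\tr\bigl((\nabla\Phi)^2\bigr)$.

First fix $v$, and take $\Phi(x)=F(\eps v,2\eps v-x)$. Its Jacobian is $-J$. Also $|\Phi|\le\eps|v|$, because $F(0,\cdot)=0$ and $F$ is $1$-Lipschitz in its first argument. Hence $\E W=-\E\ip x\Phi\le\eps d$, and
\[
\E W^2\le2\E\ip x\Phi^2+2\E|\Phi|^2+2\E W=O(\eps d\,(1+\eps d)).
\]
Next fix $x$, and take $\Psi(v)=F(x,2\eps v-x)$, whose Jacobian is $2\eps J$. By~\eqref{eq:cautious}, $|\Psi|^2\le\ip\Psi{a+b}=2\eps\ip v\Psi$. Hence $\E|\Psi|^2\le4\eps^2\E W$, and
\[
\E|\Psi|^4\le4\eps^2\,\E\ip v\Psi^2\le4\eps^2\bigl(8\eps^2\E W^2+2\E|\Psi|^2+8\eps^2\E W\bigr)=O(\eps^5d\,(1+\eps d)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:dim}]
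We may assume that $\delta\le\gamma_0\beta^{-5/2}$ for a small absolute constant $\gamma_0$, chosen below. Let $\mathcal E$ be the event that $|x|$, $|v|$, and the norm of the component of $v$ orthogonal to $x$ all lie in $[\sqrt d/2,2\sqrt d]$. This event is invariant under rotations and has probability $\Omega(1)$.

On $\mathcal E$, both $a$ and $b$ have norm $\Theta(\sqrt d)$, and their angle is $\pi-\Theta(\eps)$. So $q_0(a,b)=\Omega(\eps^3d)$ by~\eqref{eq:q0}. Moreover $\bigl|a/|a|+b/|b|\bigr|\le2|a+b|/|a|\le\zeta$. By convexity, $C(f)-C(0)\ge\zeta|f|/2$ for every $f$, and in particular the origin is optimal. Define
\[
Y=\liminf_{r\to0}\E_{x,v}\bigl[|F_r(a,b)|\one_{\mathcal E}\bigr].
\]
Consistency on the instances $(ra,rb)$ and Fatou's lemma give $\delta=\Omega(\zeta\,\E Y/\sqrt d)$. With $\kappa'=(\kappa-\kappa_A-\kappa_B)_+\in[0,1]$, Lemma~\ref{lem:moment} gives
\begin{equation}\label{eq:secondlower}
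\lim_{r\to0}\E_{x,v}\bigl[|F_r(a,b)|^2\one_{\mathcal E}\bigr]=\Omega(\kappa'\eps^3d).
\end{equation}
By Lemma~\ref{lem:budget}, $\E\kappa'\ge1/5$. Let $\gamma_1$ be a large absolute constant.

\medskip\noindent\textbf{The case $d\ge\gamma_1\beta^3$.} The function $|F_r(a,b)|$ is $3$-Lipschitz in $(x,v)$, so its variance is at most $9$ by the Gaussian Poincar\'e inequality. Hence $\E|F_r|\ge(\E|F_r|^2)^{1/2}-3$ and $\E[|F_r|\one_{\mathcal E}]\ge\Pr[\mathcal E]\,\E|F_r|-3$. By~\eqref{eq:secondlower}, $\E Y\ge\Omega(\sqrt{\eps^3d})-6$. For $\gamma_1$ large enough, this yields $\delta=\Omega(\zeta\eps^{3/2})=\Omega(\beta^{-5/2})$.

\medskip\noindent\textbf{The case $d<\gamma_1\beta^3$.} By Lemma~\ref{lem:budget}, the realization fails to be cautious with probability $O(\gamma_0\sqrt{\gamma_1})$. Choose $\gamma_0$ so that this is at most $1/10$. Then $\E[\kappa'\one_{\text{cautious}}]\ge1/10$. H\"older's inequality gives $\E[|F_r|\one_{\mathcal E}]\ge(\E[|F_r|^2\one_{\mathcal E}])^{3/2}/(\E|F_r|^4)^{1/2}$. By~\eqref{eq:secondlower} and Lemma~\ref{lem:fourth}, every cautious realization satisfies $Y=\Omega(\kappa'^{\,3/2}\eps^2d/\sqrt{1+\eps d})$. Averaging with Jensen's inequality, we obtain
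\[
\delta=\Omega\bigl(\zeta\eps^2\sqrt d/\sqrt{1+\eps d}\bigr)=\Omega\bigl(\min\{\sqrt d\,\beta^{-3},\beta^{-5/2}\}\bigr).\qedhere
\]
\end{proof}

\section{Conclusion and Future Directions}

Randomization changes the rate at which robustness can be exchanged for consistency. Among universally strategyproof mechanisms, a coordinatewise median with random axes and a random confidence value achieves the optimal rate in every dimension, and the optimal leading constant in the plane.

Two questions remain open. The first is the exact trade-off for small $\beta$, and in particular the best ratio without predictions, which Theorem~\ref{thm:zero} places strictly below $4/\pi$. The second is whether strategyproofness in expectation permits a faster rate. Lemma~\ref{lem:pde} needs truthfulness with respect to squared distances, which such mechanisms need not have, so a lower bound for them would require a different argument.

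\appendix
\section{Missing Analysis from Section 3}\label{app}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
With probability $\lambda$, return the report of a uniformly random agent. Otherwise return the coordinatewise lower median $f_\theta$ in a uniformly random frame $\theta$. Normalize the instance so that the origin is optimal and $\OPT=1$. Let $\Psi=\E_{p,p'}|p-p'|\le2$ and $\Phi=\E_\theta C(f_\theta)$ be the costs of the two branches.

In the frame $\theta$, let $m_\theta(x)=\min\{|x_1|,|x_2|\}$, so that $|x|+(2-\sqrt2)m_\theta(x)\le\|x\|_1$. The median minimizes the $\ell_1$ cost. As in~\cite{Barak}, averaging over frames gives
\begin{equation}\label{eq:slack}
\Phi+(2-\sqrt2)\,\E_\theta\E_pm_\theta(p-f_\theta)\le\E_\theta\E_p\|p\|_1=4/\pi .
\end{equation}
We claim that there is an $\eps>0$ such that $\Phi>4/\pi-\eps$ implies $\Psi\le1.1$. The ratio of the mixture is then at most $\max\{4/\pi-\lambda(4/\pi-1.1),\ 4/\pi-\eps+2\lambda\}$, which is below $4/\pi$ for small $\lambda>0$.

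Suppose the claim fails. Then there are instances with $\Phi\to4/\pi$ and $\Psi>1.1$, and the second term of~\eqref{eq:slack} tends to zero along them. Each coordinate of $f_\theta$ is at most $2\E_p|p_j|$ in absolute value, so $|f_\theta|\le2$ by Minkowski's inequality. Hence $\E_\theta m_\theta(p-f_\theta)\ge\Omega(|p|)-2$. The agents outside some fixed ball therefore contribute $o(1)$ to $\E_p|p|$. Along a subsequence, the distributions of $p$ converge in Wasserstein-$1$ distance to a distribution $\nu$ with optimal cost $1$ and $\Psi(\nu)\ge1.1$.

The continuous function $\theta\mapsto\min_{|y|\le2}\E_{p\sim\nu}m_\theta(p-y)$ has mean zero. So in every frame, $\nu$ is supported on a horizontal line and a vertical line. Among any three points of such a set, two share a coordinate, and for three distinct points this fails in some frame. Thus $\nu$ has at most two points in its support. If there are two of equal weight, then $\Psi(\nu)=1$, a contradiction. Otherwise one point has weight above $1/2$. That point is optimal for $\nu$, and $f_\theta$ converges to it uniformly in $\theta$. Then $\Phi\to1$, again a contradiction.
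\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tie}]
Assume that the robustness is finite, and fix $\hat o=0$. One agent reports the origin, and the others form two equal groups that report $a$ and $b$. Let $F(a,b)$ be the random outcome and $m(a,b)$ its mean. Whenever the origin is the unique optimum, $F=0$ almost surely. In particular $F(a,0)=F(0,b)=0$.

Let $\mathcal S(\theta)$ be the statement that $F(a,b)=0$ almost surely whenever $a,b\ne0$ form an angle greater than $\pi-\theta$. It holds for small $\theta>0$, because the agent at the origin makes the origin the unique optimum.

Assume $\mathcal S(\theta)$, and let $a,b\ne0$. Let $e$ be a unit vector at angle less than $\theta$ from $-b$. A group at $te$, with $t>0$, does not gain by reporting $a$, so $\E|F(a,b)-te|\ge t$. Letting $t\to\infty$ gives $\ip{m(a,b)}e\le0$. The same holds with the roles of $a$ and $b$ exchanged.

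Suppose that $\theta\le\pi/2$. A nonzero $m(a,b)$ then lies within angle $\pi/2-\theta$ of both $a$ and $b$. Hence $m(a,b)=0$ whenever their angle exceeds $\pi-2\theta$. In that case, since the first group can report the origin,
\[
|a|=|m(a,b)-a|\le\E|F(a,b)-a|\le|a| .
\]
Equality forces $F(a,b)$ to lie on the line spanned by $a$ almost surely. Similarly it lies on the line spanned by $b$. So $F(a,b)=0$ if these lines differ. Otherwise $a$ and $b$ point in opposite directions, and $\mathcal S(\theta)$ applies. Thus $\mathcal S(\theta)$ implies $\mathcal S(2\theta)$.

By repeated doubling, $\mathcal S(\theta)$ holds for some $\theta>\pi/2$. The inequalities $\ip me\le0$ now force $m(a,b)=0$ for all $a,b\ne0$. Taking $a=b$, the expected cost is at least $(n-1)|a|/n$, while $\OPT=|a|/n$.

For the upper bound, take $\tau<1/n$. Then $\RCMP(\tau)$ projects $\hat o$ onto a bounding box of the reports, as the Minimum Bounding Box mechanism of~\cite{ABGOT} does. The box contains every optimal location $o$, so the mechanism is $1$-consistent. Every point $f$ of the box satisfies $|f-o|\le(\sum_i|p_i-o|^2)^{1/2}\le n\,\OPT$, so it is $(n+1)$-robust.
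\end{proof}

\end{document}
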